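\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof that random knot diagrams are knotted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapman proved that a uniformly random knot diagram with $n$ crossings is knotted, except with exponentially small probability. We give a self-contained proof of about one page. It rests on one double count, in which a diagram containing $X$ copies of a fixed tangle has weight $2^{-X}$. The copies may overlap, and no generating functions or estimates of binomial sums are needed.

The same count gives the pattern theorem for general, reduced and prime knot diagrams. We also show that the asymmetry of almost all knot diagrams follows from the randomness of the crossing signs alone.
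\end{abstract}

\maketitle

\section{Introduction}

Random knots can be produced from lattice polygons, space polygons, braids, permutations and many other objects; see the survey~\cite{EZ}. The \emph{random diagram model} of Cantarella, Chapman and Mastin~\cite{CCM} chooses uniformly among all knot diagrams with $n$ crossings. In any such model, the first question is whether a large random knot is nontrivial, as Frisch and Wasserman~\cite{FW} and Delbr\"uck~\cite{Del} predicted for ring polymers. Sumners and Whittington~\cite{SW} and Pippenger~\cite{Pip} proved this for lattice polygons, and Chapman~\cite{Ch} proved it for diagrams. Later work on the model, such as~\cite{ChSlip,OS}, builds on his argument, and we know of no other proof.

Chapman adapts the pattern theorem of Bender, Gao and Richmond~\cite{BGR}. He verifies four axioms for attaching a tangle, which involves showing that its copies cannot overlap. He then forms a generating function for attachments to diagrams with fewer than $cn$ copies, and finds its radius of convergence by a lemma from~\cite{BGR}. Next he bounds the overcounting by a binomial tail estimate and chooses $c$ small enough to separate two radii of convergence. Finally he uses the existence of a growth constant to obtain a bound for every large $n$.

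We keep the attachment operation and the growth constant, and replace everything else by the single inequality~\eqref{eq:count} below. A diagram with $X$ copies of a tangle arises by attachment in at most $2^X$ ways, so the weight $2^{-X}$ cancels the overcounting. Overlaps do no harm, because a crossing lies in only boundedly many copies.

Inserting patterns and comparing with a growth constant is a classical strategy~\cite{Kes,BGR,Mad,MSW}. Bounding preimages by subsets of occurrences is also standard; see the version of Kesten's argument in~\cite[Lemma~8]{MP}. Our simplification is to use that bound as a weight on all diagrams, rather than apply it to the diagrams with few occurrences. The operations on diagrams that we use, and the supermultiplicativity arguments, come from~\cite{Ch}. We prove everything we need about them.

Section~\ref{sec:defs} fixes terminology. The proof of the main theorem occupies Sections~\ref{sec:pattern}, \ref{sec:growth} and~\ref{sec:general}. The remaining sections treat reduced diagrams, prime diagrams and symmetry, and are not needed for it.

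\section{Definitions}\label{sec:defs}

\subsection{Diagrams and shadows}

A \emph{knot shadow} is a $4$-regular map on the oriented sphere, traced by one closed curve that goes straight through each vertex. Its vertices are called \emph{crossings} and its half-edges \emph{arcs}. With $n$ crossings it has $2n$ edges and $4n$ arcs. A \emph{knot diagram} is a shadow with a choice of overstrand, or equivalently of sign, at each crossing. Both are taken up to orientation-preserving homeomorphism. A diagram is \emph{knotted} if it does not represent the unknot.

A \emph{root} is a distinguished arc. It gives the curve a starting point and a direction, so a rooted diagram has no nontrivial automorphisms. Let $\K_n$ be the set of rooted knot diagrams with $n$ crossings, and let $\kappa_n=|\K_n|$. Each unrooted diagram has between $1$ and $4n$ rootings. Hence, for any event $A$ that does not depend on the root, the two uniform measures satisfy
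\begin{equation}\label{eq:root}
  \Prb_{\mathrm{unrooted}}(A)\le 4n\,\Prb_{\mathrm{rooted}}(A).
\end{equation}
A sequence is \emph{exponentially small} if it is at most $d^n$ for some $d<1$ and all large $n$. The factor $4n$ does not affect this property, so we work with rooted diagrams unless we say otherwise.

\subsection{Tangles and their copies}

A \emph{$2k$-tangle} is a diagram drawn in a disk, with $2k$ loose ends, its \emph{legs}, on the boundary. Our tangles are connected and have at least one crossing. Cutting the root edge turns a rooted knot diagram into a directed $2$-tangle with one strand. Such a tangle can be \emph{tied into} an edge of another knot diagram: cut the edge and splice in the tangle, respecting directions. The result is again a knot diagram.

A \emph{copy} of a tangle $P$ in a diagram $D$ is an injection from the arcs of $P$ to the arcs of $D$ that preserves crossings, with their cyclic orders and overstrands, and sends interior edges to edges. In pictures, it is a disk in which $D$ looks like $P$. If $P$ has $p$ crossings, then
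\begin{equation}\label{eq:local}
  \text{each crossing of $D$ lies in at most $4p$ copies of $P$.}
\end{equation}
Indeed, fix an arc at that crossing. Since $P$ is connected, a copy through the crossing is determined by which of the $4p$ arcs of $P$ is sent to the fixed arc.

\section{Structure theorems for large diagrams}

\subsection{The Frisch--Wasserman--Delbr\"uck conjecture}

The main theorem of~\cite{Ch} is the following.

\begin{theorem}\label{thm:knotted}
The probability that a uniformly random knot diagram with $n$ crossings, rooted or unrooted, represents the unknot is exponentially small.
\end{theorem}

In Section~\ref{sec:asym} we also prove its companion \cite[Theorem~2]{Ch}, with an explicit rate.

\begin{theorem}\label{thm:asym}
A uniformly random unrooted knot diagram with $n$ crossings has a nontrivial automorphism with probability at most $32n^2\,2^{-n/2}$.
\end{theorem}

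\subsection{The pattern theorem}\label{sec:pattern}

\begin{theorem}\label{thm:pattern}
Let $P$ be any $2$-tangle with one strand, and let $X(D)$ be the number of copies of $P$ in $D$. For $D$ uniform in $\K_n$, the expectation $\Ex\,2^{-X}$ is exponentially small.
\end{theorem}

We need one fact about $\kappa_n$, which is proved in the next subsection.

\begin{lemma}\label{lem:growth}
There is a finite $\mu\ge1$ such that $\kappa_n\le\mu^n$ for all $n$, and $\kappa_n^{1/n}\to\mu$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Let $P$ have $p$ crossings, and fix $0\le j\le 2n$. For $D\in\K_n$ and a set $S$ of $j$ edges of $D$, form $D_S\in\K_{n+pj}$ by tying $P$ into every edge of $S$, keeping the root arc. We make two observations.
\begin{enumerate}
\item[(a)] $X(D_S)\le X(D)+4p^2j$. A copy that avoids the $pj$ new crossings is a copy in $D$, and~\eqref{eq:local} bounds the number of other copies.
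\item[(b)] Each $E\in\K_{n+pj}$ equals $D_S$ for at most $2^{X(E)}$ pairs $(D,S)$. Once we know which copies in $E$ were tied in, removing them recovers $D$ and $S$.
\end{enumerate}
Applying (a), (b) and Lemma~\ref{lem:growth} in turn gives
\begin{equation}\label{eq:count}
  \binom{2n}{j}\,2^{-4p^2j}\sum_{D\in\K_n}2^{-X(D)}
  \;\le\;\sum_{(D,S)}2^{-X(D_S)}
  \;\le\;\kappa_{n+pj}\;\le\;\mu^{n+pj}.
\end{equation}
Divide by $\kappa_n\mu^{pj}$ and sum over $j$. With $\delta=2^{-4p^2}\mu^{-p}>0$, the binomial theorem yields
\[
  (1+\delta)^{2n}\;\Ex\,2^{-X}\;\le\;(2n+1)\,\frac{\mu^n}{\kappa_n}\;=\;e^{o(n)}.\qedhere
\]
\end{proof}

The usual form of the pattern theorem follows at once: $\Prb(X\le cn)\le2^{cn}\,\Ex\,2^{-X}$, which is exponentially small for small $c>0$. By~\eqref{eq:local}, at least $X/(4p^2)$ of the copies can be chosen with no crossings in common.

\subsection{Smooth growth}\label{sec:growth}

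\begin{proof}[Proof of Lemma~\ref{lem:growth}]
We first bound $\kappa_n$ using the standard spanning tree code~\cite{Mul}. Walk around a spanning tree of the shadow, starting at the root and meeting each arc once. Record the two arcs of a tree edge as a pair of round brackets, and those of any other edge as a pair of square brackets. By planarity, the brackets of each kind are properly nested, so this word of length $4n$ determines the rooted shadow. Hence $\kappa_n\le2^n4^{4n}$, and $\mu=\sup_n\kappa_n^{1/n}$ is finite.

Next, cut two rooted diagrams with $m$ and $n$ crossings at their root edges, and join them end to end. They can be recovered by cutting after the $2m$-th visit to a crossing, so $\kappa_m\kappa_n\le\kappa_{m+n}$.

We finish with Fekete's argument. We have $\kappa_r\ge1$ for all $r\ge r_0$ (here $r_0=1$). Fix $m$, and write a large $n$ as $km+r$ with $r_0\le r<r_0+m$. Then $\kappa_n\ge\kappa_m^k$, so $\liminf\kappa_n^{1/n}\ge\kappa_m^{1/m}$. Now take the supremum over $m$.
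\end{proof}

\section{Applications to classes of diagrams}

\subsection{General knot diagrams}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:knotted}]
Let $P$ be the standard trefoil diagram with one edge cut. The usual Fox $3$-coloring of the trefoil gives both legs of $P$ the same color. If $D$ contains a copy of $P$, give that color to all the rest of $D$. This is a nonconstant $3$-coloring, so $D$ is knotted. Therefore
\[
  \Prb(\text{$D$ represents the unknot})\le\Prb(X=0)\le\Ex\,2^{-X},
\]
which is exponentially small by Theorem~\ref{thm:pattern}. The unrooted case follows from~\eqref{eq:root}.
\end{proof}

\subsection{Reduced knot diagrams}

The \emph{Gauss word} of a rooted diagram lists the crossings in the order in which the curve visits them, so each letter occurs twice. A diagram is \emph{reduced} if no crossing disconnects the curve. Equivalently, between the two occurrences of any letter, some other letter occurs exactly once.

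\begin{proposition}
Theorem~\ref{thm:knotted} holds for reduced knot diagrams. So does Theorem~\ref{thm:pattern}, for any $P$ obtained by cutting an edge of a reduced knot diagram.
\end{proposition}

\begin{proof}
Joining end to end and tying in both keep the order of the visits within each piece, so they preserve reducedness. Joining trefoils and figure-eights gives reduced diagrams of every size $n\ge6$. The three proofs above now apply verbatim, with $r_0=6$.
\end{proof}

\subsection{Prime knot diagrams}

Call a $4$-regular graph with at least two vertices \emph{prime} if every partition of its vertices into two nonempty sets is crossed by at least four edges. All such cuts have even size, so for a connected graph this just excludes cuts of size two. A diagram is prime if its graph is. A $4$-tangle is prime if joining its legs at one external vertex gives a prime graph.

\begin{proposition}
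Theorem~\ref{thm:knotted} holds for prime knot diagrams. So does Theorem~\ref{thm:pattern}, for any prime $4$-tangle $P$ with no closed strands.
\end{proposition}

\begin{proof}
As in~\cite{Ch}, we join diagrams using a Reidemeister~II move, and we insert tangles in place of crossings.

\emph{Growth.} Let $\pi_n$ count the rooted prime knot diagrams with $n$ crossings. Call an interval of a Gauss word \emph{closed} if it contains both occurrences of each of its letters. Cuts of size two correspond to nonempty proper closed intervals.

Join prime diagrams $A$ and $B$, with $m$ and $n$ crossings, end to end. They have no loop edges. So, along the face to the left of the joining edge, the neighbors of that edge are an interior edge of $A$ and an interior edge of $B$. Push the first across the face and over the second, creating crossings $x$ and $y$. The new word is that of $A$ followed by that of $B$, with a pair $xy$ or $yx$ inserted strictly inside each. Only $x$ and $y$ occur exactly once among its first $2m+2$ letters, so the construction can be undone.

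A closed interval of the new word contains all or none of the letters of $A$, and likewise for $B$. If it contains all of one, then it contains both occurrences of $x$, so it meets the other and is the whole word. Otherwise it lies within one inserted pair and must be empty. Thus the new diagram is prime, and $\pi_m\pi_n\le\pi_{m+n+2}$.

The sequence $\pi_{n-2}$ is therefore supermultiplicative. It is eventually positive because $\pi_3,\pi_4>0$. Since $\pi_n\le\kappa_n$, Fekete's argument gives a finite $\nu\ge1$ with $\pi_n\le\nu^{n+2}$ and $\pi_n^{1/n}\to\nu$.

\emph{Insertion.} Replacing a vertex of a prime graph by a prime $4$-tangle gives a prime graph. To see this, view the result as two pieces joined by four edges, where contracting either piece leaves a prime graph. A cut that leaves one piece whole has at least four edges. If a cut divides a piece into two nonempty parts joined by $e$ edges, then at least four edges leave each part, so $2e+4\ge8$ and $e\ge2$. A cut that divides both pieces thus also has at least four edges.

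If the strands of $P$ join opposite legs, put $Q=P$. Otherwise form $Q$ by crossing two adjacent legs of $P$ that belong to different strands. In the second case the graph of $Q$, with its external vertex, is a doubled triangle with one vertex replaced by $P$. In both cases $Q$ is prime and its strands join opposite legs. So replacing crossings by $Q$, positioned by any fixed rule, takes prime knot diagrams to prime knot diagrams.

\emph{Counting.} Let $Q$ have $q$ crossings, and let $X$ count copies of $Q$. Let $S$ be a set of $j$ of the $n-1$ crossings that do not carry the root, and form $D_S$ by replacing each of them by $Q$. Observation~(a) holds with $q$ in place of $p$. Observation~(b) gains a factor $2^j$ for the signs of the replaced crossings. Thus~\eqref{eq:count} becomes
\[
  \binom{n-1}{j}\,2^{-4q^2j}\sum_D2^{-X(D)}\le2^j\,\nu^{\,n+2+(q-1)j}.
\]
Summing as before, with $\delta=2^{-4q^2-1}\nu^{1-q}$, gives
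\[
  (1+\delta)^{n-1}\,\Ex\,2^{-X}\le n\,\nu^{n+2}/\pi_n=e^{o(n)}.
\]
Distinct copies of $Q$ restrict to distinct copies of $P$, so the pattern theorem follows.

\emph{Knotting.} Take the trefoil $2$-tangle, with word $abcabc$. Lay a second strand over it: run in alongside the first leg, go around $a$ over its other three arcs, and run out along the other side of that leg. The second strand can be slid back until it crosses only the first leg. Hence every knot diagram containing this $4$-tangle is equivalent to one containing the trefoil $2$-tangle, and is knotted.

It remains to check that this tangle is prime. Its strands form two edge-disjoint closed walks, each through the external vertex and all three new crossings. A cut separating any two of these four vertices is crossed at least twice by each walk. Any other cut has one side contained in $\{a,b,c\}$. The only edges within that set are the two from $b$ to $c$, so this cut also has at least four edges.
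\end{proof}

\section{Asymmetry of diagrams}\label{sec:asym}

Chapman deduces Theorem~\ref{thm:asym} from the asymmetry of shadows, using the pattern theorem and a theorem of Richmond and Wormald~\cite{RW}. For diagrams, one can instead fix the shadow and use only the signs. (This does not reprove his statement about shadows.) Automorphisms here preserve the orientation of the sphere. We use Ker\'ekj\'art\'o's theorem that an orientation-preserving homeomorphism of the sphere of finite order is conjugate to a rotation~\cite{CK}. It implies that a nontrivial automorphism of a planar map fixes at most two vertices.

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Condition a uniformly random rooted diagram on its rooted shadow. The $n$ signs are then independent and fair. The underlying unrooted shadow has at most $4n$ automorphisms, since each is determined by the image of one arc. A nontrivial one has at most $n/2+1$ orbits on the crossings, so it preserves the signs with probability at most $2^{1-n/2}$. The underlying unrooted diagram is therefore symmetric with probability at most $8n\,2^{-n/2}$. Now apply~\eqref{eq:root}.
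\end{proof}

The same proof works for reduced and prime diagrams, since these are conditions on the shadow.

\section{Conclusion}

The knotting of random diagrams needs only three properties of the model: the number of diagrams has a finite growth constant, a trefoil can be tied into any edge, and each crossing lies in boundedly many copies of a given tangle. Inequality~\eqref{eq:count} turns these into exponential decay. We have not optimized the rate, which is far below the one observed in the experiments of~\cite{Ch}.

\end{document}
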